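\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\cE{\mathcal{E}}
\def\cG{\mathcal{G}}
\def\cN{\mathcal{N}}
\def\cO{\mathcal{O}}
\def\cS{\mathcal{S}}
\def\cT{\mathcal{T}}
\def\wK{\widetilde{K}}
\def\Res{\operatorname{Res}}
\def\End{\operatorname{End}}
\def\GL{\mathrm{GL}}
\def\PGL{\mathrm{PGL}}
\def\SL{\mathrm{SL}}
\def\pf{\noindent{\bf Proof.}\ }
\def\qed{\hfill$\square$\par\medskip}
\begin{document}
\title{\bf\boldmath Algebraic relations among\\ the $BC_n$ elliptic Selberg integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
We show that the difference system of the $BC_n$ elliptic Selberg integrals with $2r+4\ge 8$ parameters has the full general linear group as its Galois group, for every $n$ and $r$, under an explicit nonresonance condition. It follows that the Ito--Noumi determinant formula generates all algebraic and differential relations among these integrals over the field of elliptic gamma and theta functions.
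\end{abstract}

\section{Introduction}
The subject of this paper is the family of $BC_n$ elliptic Selberg integrals
\begin{equation}\label{eq:I}
I_n(F;a)=\int_{|z_i|=1}F(z)\prod_{i=1}^n\frac{\prod_{l=1}^m\Gamma(a_lz_i^{\pm1})}{\Gamma(z_i^{\pm2})}
\prod_{1\le i<j\le n}\frac{\Gamma(tz_i^{\pm1}z_j^{\pm1})}{\Gamma(z_i^{\pm1}z_j^{\pm1})}\prod_{i=1}^n\frac{dz_i}{2\pi\sqrt{-1}\,z_i},
\end{equation}
continued meromorphically from the region $|a_l|<1$. Here $0<|p|,|q|,|t|<1$, a double sign stands for the product over both choices, and
\[
(x;p,q)_\infty=\prod_{i,j\ge0}(1-p^iq^jx),\quad
\Gamma(x)=\frac{(pq/x;p,q)_\infty}{(x;p,q)_\infty},\quad
\theta(x;p)=\frac{\Gamma(qx)}{\Gamma(x)}=(x;p)_\infty(p/x;p)_\infty .
\]
Let $H^{(p)}_{s,n}$ be the space of holomorphic functions on $(\C^*)^n$ that are invariant under permutations and inversions of the variables and are multiplied by $(pz_i^2)^{-s}$ under $z_i\to pz_i$. Its dimension is $\binom{n+s}{n}$. We put
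\[
m=2r+4,\qquad R=\binom{n+r-1}{n},\qquad \cT_n=\{\,a\in(\C^*)^m\mid a_1\cdots a_m\,t^{2n-2}=pq\,\}.
\]
Choose bases $f_\alpha$ of $H^{(p)}_{r-1,n}$ and $g_\beta$ of $H^{(q)}_{r-1,n}$, independent of $a$ and $t$. On $\cT_n$ the $R\times R$ matrix $K_n(a)=\big(I_n(f_\alpha g_\beta;a)\big)$ satisfies
\begin{equation}\label{eq:det}
\det K_n(a)=C\prod_{k=0}^{n-1}\Bigg(\frac{\Gamma(t^{k+1})^r}{\Gamma(t)^r}\prod_{1\le i<j\le m}\Gamma(t^ka_ia_j)\Bigg)^{d_k},
\qquad d_k=\binom{n-k+r-2}{r-1},
\end{equation}
where $C\ne0$ does not depend on $a$ or $t$.

For $r=1$, formula \eqref{eq:det} is the elliptic Selberg evaluation. It is due to Spiridonov \cite{S} for $n=1$, and in general it was conjectured by van Diejen--Spiridonov \cite{vDS} and proved by Rains \cite{R}. Its residues give the $BC_n$ summation formula of Warnaar \cite{W} and Rosengren \cite{Ro}. Ito and Noumi derived both the sum \cite{IN1} and the integral \cite{IN2} from difference equations of first order. For general $r$ their method gives a difference system of rank $R$, from which they obtained \eqref{eq:det} in \cite{IN3}. For $r=2$ there are also the $W(E_7)$ transformations of Rains \cite{R}.

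Our aim is to decide which further identities these integrals satisfy. We write $x\sim y$ if $x/y\in p^\Z q^\Z$, and assume from now on that
\begin{equation}\label{eq:H}
r\ge2,\qquad p^iq^j\ne1\quad\big((i,j)\in\Z^2\setminus\{0\}\big),\qquad t^k\not\sim1\quad(1\le k\le n).
\end{equation}
The matrix $\wK_n=K_n/\prod_l\Gamma(a_l)^{2n}$ solves a linear $q$-difference system on $\cT_n$ with $p$-elliptic coefficients (Proposition \ref{prop:sys}).

\begin{thm}\label{thm:gal}
This system is irreducible, and its Galois group is $\GL_R(\C)$.
\end{thm}

To state the consequences, let $U=(\C^*)^{m-1}$. Let $\cG$ be the smallest field of meromorphic functions on $U$ with the following two properties. It contains the $p$-elliptic and the $q$-elliptic functions. It contains every meromorphic $y$ for which all quotients $y(q^\lambda u)/y(u)$, or all differences $y(q^\lambda u)-y(u)$ ($\lambda\in\Z^{m-1}$), lie in $\cG$. This field is closed under differentiation. It contains every monomial $x=cu^\mu$, together with $\theta(x;p)$, $\theta(x;q)$ and $\Gamma(x)$, and hence everything that appears in a product formula.

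Take finitely many pairs $(n_\nu,t_\nu)$ satisfying \eqref{eq:H}, and surjective monomial maps $\varphi_\nu$ from $U$ to the corresponding spaces $\cT_{n_\nu}$. Put $K^{(\nu)}=K_{n_\nu}\circ\varphi_\nu$ and
\[
\Sigma_\nu=\varphi_\nu^{-1}\{\,a\mid t_\nu^ka_ia_j\sim1\ \text{ for some } i<j,\ 0\le k<n_\nu\,\}.
\]

\begin{thm}\label{thm:main}
Suppose that the sets $\Sigma_\nu$ are pairwise distinct. Then the ideal of polynomial relations over $\cG$ among the entries of all the $K^{(\nu)}$ and all their partial derivatives is generated by the formulas \eqref{eq:det} and their derivatives.
\end{thm}

For a single matrix the hypothesis on $\Sigma_\nu$ is empty, so any $R^2-1$ entries of $K_n$ are differentially algebraically independent over $\cG$. In particular, there is no closed evaluation with eight or more balanced parameters, in any dimension. Integrals of different dimensions are independent of each other. Moreover, the linear part of any transformation formula lies in $W(E_7)$ if $r=2$, and in $\{\pm1\}\times\mathfrak S_m$ if $r\ge3$ (Corollaries \ref{cor:1} and \ref{cor:2}).

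Section \ref{s2} derives the difference system and a residue formula. In Section \ref{s3} we study singularities of elliptic difference modules in several variables and attach a residue module to a singular divisor. Section \ref{s4} proves irreducibility: we show that a singularity of any subquotient spreads to the divisor $t^{n-1}a_1a_2=1$, where the residue has rank one. The same divisor supplies pseudo-reflections, from which Theorem \ref{thm:gal} is obtained in Section \ref{s5}. Theorem \ref{thm:main} is proved in Section \ref{s6}.

The closest earlier result known to us is that of Arreche--Dreyfus--Roques \cite{ADR}. They proved differential transcendence for the second order elliptic hypergeometric equation with generic parameters, which corresponds to $n=1$, $r=2$. The use of pseudo-reflections to obtain large groups goes back to Beukers--Heckman \cite{BH} and Katz \cite{Ka}; see Roques \cite{Rq} for basic hypergeometric equations. In one variable, singularities were measured by comparing the two ends of an orbit by van Hoeij \cite{vH} and Arinkin--Borodin \cite{AB}. Our treatment of derivatives follows the ideas of Hardouin--Singer \cite{HS}.

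Some condition on $t$ is necessary. For $t=q$ the integrals are sums of products of one-dimensional integrals, and for $t^k=pq$ ($2\le k\le n$) the matrix $K_n$ is singular. The theorems concern identities valid on the whole parameter space, with fixed $p$ and $q$. We make no claim about special subvarieties of $\cT_n$, on which further evaluations do exist.

\section{Elliptic Selberg integrals}\label{s2}
We begin with the poles of \eqref{eq:I}, allowing for the moment any number of parameters and any $F\in H^{(p)}_{s,n}H^{(q)}_{s',n}$. By \cite[\S10]{R}, the function
\begin{equation}\label{eq:hol}
I_n(F;a)\prod_{k=0}^{n-1}\prod_{i<j}(t^ka_ia_j;p,q)_\infty
\end{equation}
is holomorphic for $a_l\in\C^*$ and $0<|t|<1$. (The general case reduces to $F=1$. Indeed $F$ is a linear combination of products of factors $\prod_i\theta(bz_i^{\pm1};p)$ and $\prod_i\theta(bz_i^{\pm1};q)$ with generic $b$, and each factor amounts to two more parameters.) It follows from \eqref{eq:det} that $K_n$ is holomorphic and invertible at all points of $\cT_n$ where no $t^ka_ia_j$ is a zero or a pole of $\Gamma$.

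\begin{lem}\label{lem:res}
Let $0\le k<n$. On the hypersurface $t^ka_1a_2=1$ the function $(1-t^ka_1a_2)I_n(F;a)$ equals
\[
c\prod_{l\ge3}\prod_{h=0}^k\Gamma(t^ha_1a_l)\Gamma(t^ha_2a_l)\cdot
I_{n-k-1}\big(F(a_1,ta_1,\ldots,t^ka_1,\,\cdot\,);\,t^{k+1}a_1,t^{k+1}a_2,a_3,\ldots,a_m\big),
\]
where $c$ is a nonzero multiple of $\prod_{h=1}^k\Gamma(t^{-h})\Gamma(t^{h+1})/\Gamma(t)$ by a factor independent of $a,t,F$.
\end{lem}
\pf We follow the residue calculus of \cite{vDS}. By analytic continuation we may take $t$ generic with $|t|^k>\max(|p|,|q|)$. When $a_1$ leaves the unit disc and the other parameters stay inside, $I_n(F;a)$ becomes the integral over $|z_i|=1$ plus the term
\[
\frac{2n}{(p;p)_\infty(q;q)_\infty}\,\frac{\prod_{l\ge2}\Gamma(a_la_1^{\pm1})}{\Gamma(a_1^{-2})}\,
I_{n-1}\big(F(a_1,\,\cdot\,);\,ta_1,a_2,\ldots,a_m,t/a_1,pqa_1\big).
\]
The first summand is holomorphic for $1<|a_1|<1/\max(|p|,|q|)$, and this region meets $t^ka_1a_2=1$. So only the second summand contributes.

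For $k=0$ the pole comes from $\Gamma(a_1a_2)$. The parameters $a_2$ and $pqa_1$ cancel by $\Gamma(x)\Gamma(pq/x)=1$, and we get the assertion. For $k>0$ apply the case $(n-1,k-1)$ to the last integral. Then $t^ka_2$ and $pqa_1$ cancel, and $t/a_1=t^{k+1}a_2$. The gamma factors containing $a_3,\ldots,a_m$ are as stated, and the remaining new factors are
\[
\frac{\Gamma(t^{-k})\Gamma(t^{-k}a_1^{-2})}{\Gamma(a_1^{-2})}
\prod_{h=0}^{k-1}\frac{\Gamma(t^{h+2})\,\Gamma(t^{h+1-k}a_1^{-2})}{\Gamma(t^{k-h})\,\Gamma(t^{-h-1}a_1^{-2})}
=\frac{\Gamma(t^{-k})\Gamma(t^{k+1})}{\Gamma(t)} .
\]
\qed

For generic $x$, restriction to $z_1=x$ gives an exact sequence
\begin{equation}\label{eq:ex}
0\longrightarrow \prod_{i=1}^n\theta(xz_i^{\pm1};p)\,H^{(p)}_{s-1,n}\longrightarrow H^{(p)}_{s,n}\longrightarrow H^{(p)}_{s,n-1}\longrightarrow0,
\end{equation}
where surjectivity follows by counting dimensions.

In \cite{IN3} the determinant is written in interpolation bases, which depend on $t$. For our bases, the factor $c_{n,r}(t)$ of $\det K_n$ that is independent of $a$ can be checked as follows. Use bases adapted to \eqref{eq:ex} with $x=a_1$, and let $a_1a_2\to1$. One diagonal block has a pole, given by Lemma \ref{lem:res}. The other tends to $a_1^{2n}K_n(a_3,\ldots,a_m)$, and the off-diagonal blocks stay finite. Hence $c_{n,r}$ is a constant multiple of $c_{n-1,r}\,c_{n,r-1}\prod_{k=1}^{n-1}(\Gamma(t^{k+1})/\Gamma(t^k))^{d_k}$. Starting from $n=0$ and $r=1$, this gives the factor in \eqref{eq:det}, which is nonzero under \eqref{eq:H}.

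Put $\Lambda=\{\lambda\in\Z^m\mid\sum\lambda_l=0\}$. The next statement is the difference system of \cite{IN3} in the normalization that we need. Its proof uses the coboundaries of \cite{IN1}.

\begin{prop}\label{prop:sys}
For $\lambda\in\Lambda$ we have $\wK_n(q^\lambda a)=A_\lambda(a)\wK_n(a)$ and $\wK_n(p^\lambda a)=\wK_n(a)B_\lambda(a)$, where $A_\lambda$ is invariant under $p^\Lambda$ and $B_\lambda$ is invariant under $q^\Lambda$.
\end{prop}
\pf By symmetry it suffices to treat $A_\lambda$. Let $a$ be generic with $a_1\cdots a_mt^{2n-2}=p$, and put
\[
F_i(z)=\frac{\prod_l\theta(a_lz_i;p)}{z_i^r\,\theta(z_i^2;p)}\prod_{j\ne i}\frac{\theta(tz_iz_j^{\pm1};p)}{\theta(z_iz_j^{\pm1};p)},\qquad
\nabla\psi=\sum_{i=1}^n\big(F_i(z)+F_i(z^{-1})\big)\psi(z_{\,\widehat i}\,)
\]
for $\psi\in H^{(p)}_{r,n-1}$, where $z_{\,\widehat i}$ omits $z_i$. The function $\nabla\psi$ is symmetric, is invariant under inversions, and has the quasi-periodicity of $H^{(p)}_{r,n}$. Its possible poles are simple and lie on fixed divisors of reflections, so they are absent. Thus $\nabla\psi\in H^{(p)}_{r,n}$.

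Let $\Phi$ be the product of gamma functions in \eqref{eq:I}, and let $g\in H^{(q)}_{r-1,n}$. The shift $z_i\to qz_i$ takes $F_i(z^{-1})g\Phi$ to $-F_i(z)g\Phi$. If all $|a_l|<1$, the former function is holomorphic for $|q|\le|z_i|\le1$ when the other variables lie on the unit circle. Therefore $I_n(g\nabla\psi;a)=0$, first for $|t|$ near $1$ and then in general by continuation.

We claim that $\nabla$ is injective. For $\mu\in\Z_{\ge0}^{r+1}$ let $\zeta_\mu$ be the point whose coordinates are the strings $a_l,ta_l,\ldots,t^{\mu_l-1}a_l$ ($1\le l\le r+1$). For $|\mu|=n$ all $F_i(\zeta_\mu^{-1})$ vanish, and $F_i(\zeta_\mu)\ne0$ exactly when $i$ is the end of a string. Hence $\nabla\psi(\zeta_\mu)$ is a combination, with nonzero coefficients, of the values $\psi(\zeta_{\mu-e_l})$ with $\mu_l>0$. If $\nabla\psi=0$, descending induction on $\nu_1$ gives $\psi(\zeta_\nu)=0$ for all $|\nu|=n-1$. This implies $\psi=0$, by induction on the degree and the number of variables using \eqref{eq:ex}.

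Put $P_l=\prod_i\big(\theta(a_lz_i^{\pm1};p)/\theta(a_l;p)^2\big)$, so that
\[
\wK_n(q^{e_l}a)=\big(I_n(P_lf_\alpha g_\beta;a)\big)\Big/\prod_j\Gamma(a_j)^{2n}.
\]
This matrix is invertible, so $P_lH^{(p)}_{r-1,n}$ meets the image of $\nabla$ trivially. By dimension, the $P_lf_\alpha$ form a basis of the cokernel of $\nabla$. Thus $\wK_n(q^{e_j}a)\wK_n(q^{e_l}a)^{-1}$ is the transition matrix between two such bases. It is invariant under $p^\Lambda$, because the $P_l$ and the image of $\nabla$ are. \qed

\section{Singularities of difference modules}\label{s3}
In this section $U$ is any coset of a complex torus, and $\Lambda$ is the cocharacter lattice of that torus. Let $\cE$ be the function field of the abelian variety $\overline U=U/p^\Lambda$. The lattice acts on $\cE$ by $\sigma_\lambda f(u)=f(q^\lambda u)$. Its orbits in $\overline U$ are Zariski dense, so $\cE^\Lambda=\C$. A {\em module} is a finite-dimensional $\cE$-vector space with a semilinear action of $\Lambda$. If $F$ is an invertible meromorphic matrix on $U$ and all $\sigma_\lambda(F)F^{-1}$ have entries in $\cE$, the rows of $F$ span a module $M(F)$.

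A monomial $\chi$ on $U$ defines a linear form on $\Lambda$ by $\sigma_\lambda\chi=q^{\chi(\lambda)}\chi$. We call $\chi$ primitive if this form maps onto $\Z$. In that case we call the divisor $D=\{\chi\in p^\Z\}$ of $\overline U$ a {\em wall}. Its orbit consists of the distinct walls $D_j=\{\chi\in q^jp^\Z\}$, $j\in\Z$. Let $\cO_D$ be the local ring of $D$, with uniformizer $\pi$. Note that $D$ is itself the abelian variety attached to $\{\chi=1\}$, with lattice $\Lambda_D=\ker\chi$.

A {\em model} of a module $N$ is a reflexive coherent sheaf $\cN$ on $\overline U$ with generic fibre $N$. It is determined by its stalks at prime divisors, and finitely many of these may be changed at will. The lattice $\sigma_\lambda(\cN_{D_j})$ over $\cO_D$, where $\chi(\lambda)=j$, is independent of $\lambda$ and $j$ for $j\gg0$. The reason is that each of a finite set of generators of $\Lambda$ preserves $\cN$ outside finitely many divisors. We denote this lattice by $L^+$, and the one obtained for $j\ll0$ by $L^-$.

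The lattices $L^\pm$ do not depend on the model and are stable under $\Lambda_D$. They are compatible with tensor products. For a submodule or a quotient they are obtained by intersection or projection. We say that $N$ is {\em regular} along $D$ if $L^+=L^-$, and {\em singular} otherwise; this depends only on the orbit of $D$. Let $e_D(N)=[L^-:L^+]\in\Z$ be the relative length. If $\pi L^-\subset L^+\subset L^-$, we define the {\em residue}
\[
\Res_DN=L^-/L^+,
\]
which is a module on $D$. The inclusions pass to all subquotients of $N$, and $\Res_D$ is exact on them.

\begin{lem}\label{lem:F}
Suppose that $F$ is holomorphic and invertible at generic points of the hypersurfaces $\chi=q^j$ $(j\ge1)$ and $\chi=pq^j$ $(j\le0)$. For $M(F)$ the following hold.
\newline$(1)$ If $(1-\chi)^eF$ is holomorphic and invertible at generic points of $\chi=1$, then $L^+=\pi^eL^-$.
\newline$(2)$ If $F$ has a simple pole along $\chi=1$, then $\Res_DM(F)$ is defined. It is isomorphic to the module spanned by the rows of $\big((1-\chi)F\big)\big|_{\chi=1}$.
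\end{lem}
\pf Take the model spanned by the rows of $F$. If $\chi(\lambda)\le0$, both $F$ and $\sigma_\lambda F$ are holomorphic and invertible along $\chi=p$. So $\sigma_\lambda(F)F^{-1}$ is invertible over $\cO_D$, and $L^-$ is the $\cO_D$-span of the rows of $F$. If $\chi(\lambda)\ge1$, then $\sigma_\lambda F$ is holomorphic and invertible along $\chi=1$. So $L^+$ consists of the elements of $M(F)$ that are holomorphic along $\chi=1$. Both assertions follow. \qed

We say that $N$ is {\em of wall type} if it has a model that each $\sigma_\lambda$ preserves outside finitely many walls. This property passes to subquotients.

\begin{lem}\label{lem:deg}
If $N$ is of wall type, then $\sum_De_D(N)\chi_D(\lambda)^3=0$ for all $\lambda\in\Lambda$. Here $D=\{\chi_D\in p^\Z\}$ runs over representatives of the orbits of walls.
\end{lem}
\pf The determinant of $\sigma_\lambda$ is a rational map from a translate of $\det\cN$ to $\det\cN$. Its divisor is therefore numerically trivial, and it is supported on walls. Its total multiplicity on the orbit of $D$ is additive in $\lambda$. This multiplicity is $0$ for $\lambda\in\Lambda_D$, since such a $\sigma_\lambda$ preserves a lattice at each $D_j$. It telescopes to $e_D(N)$ when $\chi_D(\lambda)=1$. So it equals $e_D(N)\chi_D(\lambda)$. Now pull back to the elliptic curve $x\mapsto x^\lambda u$, on which $D$ has degree $\chi_D(\lambda)^2$. \qed

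\begin{lem}\label{lem:pure}
Let $N$ be of wall type, and suppose that $\Res_DN$ is defined and is singular along a wall $Z$ of $D$. Then $N$ is singular along a wall different from $D$ that contains $Z$.
\end{lem}
\pf Start with a model $\cN$ as in the definition of wall type. On the finitely many regular orbits where it is not equivariant, replace its stalks by the lattices $L^+=L^-$. This changes finitely many stalks. The new model is $\Lambda$-equivariant at all prime divisors except the singular walls.

Suppose the conclusion fails. Then $D$ is the only singular wall through the generic point $\eta$ of any $\Lambda_D$-translate of $Z$. Let $\cN^-=\sigma_\lambda\cN$ with $\chi(\lambda)\ll0$. It has stalk $L^-$ at $D$, and agrees with $\cN$ at every other prime divisor through $\eta$. By reflexivity, $\cN^-_\eta$ is the intersection of these stalks. Hence $\Lambda_D$ permutes the modules $\cN^-_\eta$. The image of $\cN^-$ in $\Res_DN$ is thus a coherent sheaf on $D$ that generates $\Res_DN$ and is equivariant along the orbit of $Z$. So $\Res_DN$ is regular along $Z$, a contradiction. \qed

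\section{Irreducibility}\label{s4}
The goal of this section is the following statement.

\begin{thm}\label{thm:irr}
The module $M=M(\wK_n)$ on $\cT_n$ is irreducible.
\end{thm}

Since we take residues twice, we also need the subfamilies
\[
\cS_{n,c}=\{a\in\cT_n\mid a_1a_2=t^c\},\qquad\text{where}\quad t^{c+k}\not\sim1\quad(0\le k<n).
\]
Let $U$ be $\cT_n$ or $\cS_{n,c}$. By \eqref{eq:det} and \eqref{eq:hol}, $\wK_n$ restricts to an invertible meromorphic matrix on $U$. It defines a module $M_U$ of wall type. Put
\[
D^k_{ij}=\{t^ka_ia_j\in p^\Z\}\qquad(0\le k<n),
\]
omitting the pair $\{1,2\}$ when $U=\cS_{n,c}$. As $m\ge8$, the linear forms of these monomials $a_ia_j$ are primitive, and no one of them is proportional to another or to that of any $a_l$. The module $M_U$ is regular outside the orbits of the $D^k_{ij}$ and of the walls $\{a_l\in p^\Z\}$.

\begin{lem}\label{lem:key}
$(1)$ Every nonzero subquotient of $M_U$ is singular along some $D^k_{ij}$.
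\newline$(2)$ Let $D=D^k_{ij}$, with $i,j\ge3$ if $U=\cS_{n,c}$. Then $\Res_DM_U$ is defined and has rank $d_k$, and
\begin{equation}\label{eq:resmod}
\Res_DM_U\simeq M(\gamma)\otimes M\big(\wK_{n-k-1}(b)\big),\qquad
\gamma=\gamma_0\prod_{l\ne i,j}\prod_{h=0}^k\Gamma(t^ha_ia_l)\Gamma(t^ha_ja_l).
\end{equation}
Here $b$ is obtained from $a$ by multiplying $a_i$ and $a_j$ by $t^{k+1}$, and $\gamma_0$ is a product of meromorphic functions, each depending on a single $a_l$.
\end{lem}
\pf (1) Let $N$ be a subquotient of rank $\rho>0$. For $l\ge3$, Lemma \ref{lem:F} (1) gives $L^+=\pi^{-2n}L^-$ along $\{a_l\in p^\Z\}$. So $e_D(N)=-2n\rho$ on this wall. If $N$ were regular along all $D^k_{ij}$, Lemma \ref{lem:deg} with $\lambda=2e_3-e_4-e_5$ would give $-12n\rho=0$.

(2) By \eqref{eq:det}, \eqref{eq:H} and \eqref{eq:hol}, Lemma \ref{lem:F} (2) applies with $\chi=t^ka_ia_j$. By Lemma \ref{lem:res}, the residue matrix has the form $\gamma\,S\,\wK_{n-k-1}(b)\,{}^tS'$. Here $S$ and $S'$ are the matrices of restriction of the $f_\alpha$ and the $g_\beta$ to $(a_i,\ldots,t^ka_i,\,\cdot\,)$. They have full column rank by \eqref{eq:ex}. After moving scalar theta functions of $a_i$ into $\gamma_0$, the matrix $S$ is $p$-elliptic and $S'$ is $q$-elliptic.

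On $\chi=1$ we have $b_ib_j=t^{k+2}$, so $\wK_{n-k-1}(b)$ is invertible there by \eqref{eq:H}. The rows of the residue matrix therefore span a module isomorphic to $M(\gamma\wK_{n-k-1}(b))$. Proposition \ref{prop:sys} then shows that $\sigma_\lambda\gamma/\gamma$ is $p$-elliptic, which gives \eqref{eq:resmod}. \qed

\noindent{\bf Proof of Theorem \ref{thm:irr}.}\ Let $N$ be a nonzero subquotient of $M$ that is singular along $D=D^k_{12}$. Put $n'=n-k-1$. By \eqref{eq:resmod},
\[
\Res_DN\simeq M(\gamma)\otimes N',
\]
where $N'$ is a nonzero subquotient of $M'=M(\wK_{n'}(b))$, and $b$ ranges over $\cS_{n',k+2}$. We shall use the following observation. Among the monomials $a_l$ and $a_ia_j$, only $a_1a_2$ and $a_1a_3$ are constant on $D\cap D^h_{13}$. Thus, by Lemma \ref{lem:pure},
\begin{equation}\label{eq:lift}
\Res_DN\ \text{ singular along }\ D\cap D^h_{13}\quad\Longrightarrow\quad N\ \text{ singular along }\ D^h_{13}.
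\end{equation}
The same holds with $(1,3)$ replaced by any $(1,j)$ or $(2,j)$, $j\ge3$.

\medskip\noindent{\em Step 1: $N$ is singular along every $D^k_{ij}$.}
In the direction of $a_1a_3$, the singularities of $M'$ lie at $t^ha_1a_3\sim1$ with $k<h<n$. So $M'$ is regular along $D\cap D^k_{13}$. On the other hand $M(\gamma)$ is singular there, by Lemma \ref{lem:F} (1) and the factor $\Gamma(t^ka_1a_3)$. By \eqref{eq:lift}, $N$ is singular along $D^k_{13}$. This argument applies to any three indices, and the claim follows.

\medskip\noindent{\em Step 2: if $k<n-1$, then $N$ is singular along some $D^h_{ij}$ with $h>k$.}
We first show that $N'$ is singular along a wall
\begin{equation}\label{eq:good}
\{t^sb_ib_j\in p^\Z\}\qquad(i\in\{1,2\},\ j\ge3,\ 0\le s<n').
\end{equation}
By Lemma \ref{lem:key} (1), after renumbering we need only consider the case where $N'$ is singular along $D'=\{t^hb_3b_4\in p^\Z\}$ for some $0\le h<n'$.

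On $t^hb_3b_4=1$ put $u=t^hb_1b_3$. Then $b_2b_4=t^{k+2}/u$. Consider the description \eqref{eq:resmod} of $\Res_{D'}M'$. Gamma functions occur in its scalar factor and in the determinant of its matrix factor. Those whose nonconstant argument depends only on $u$ have the arguments
\[
t^sb_1b_3=t^{s-h}u,\qquad t^sb_2b_4=t^{k+2+s}/u\qquad(0\le s<n').
\]
The ones with $s\le h$ belong to the scalar factor. Since $|s-h|<n$ and $2\le k+2+s\le n$, condition \eqref{eq:H} shows that only the scalar factor $\Gamma(u)$ has zeros or poles on $u\sim1$. By Lemma \ref{lem:F} (1), $\Res_{D'}M'$ has $L^+=\pi L^-$ along $Z=\{u\in p^\Z\}$. Its nonzero subquotient $\Res_{D'}N'$ is therefore singular along $Z$.

By Lemma \ref{lem:pure}, $N'$ is singular along a wall other than $D'$ containing $Z$. The lattice of $Z$ consists of the vectors $(x,-x,-x,x,\lambda_5,\ldots,\lambda_m)$ with $\lambda_5+\cdots+\lambda_m=0$. So among the $b_l$ and $b_ib_j$, only $b_1b_2$, $b_3b_4$, $b_1b_3$ and $b_2b_4$ are constant on $Z$. The new wall thus belongs to $b_1b_3$ or $b_2b_4$, and it lies in the orbit of a wall \eqref{eq:good}.

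The wall \eqref{eq:good} is $D\cap D^{k+1+s}_{ij}$, and $M(\gamma)$ is regular along it. Hence $\Res_DN$ is singular there, and \eqref{eq:lift} proves the claim.

\medskip
By Lemma \ref{lem:key} (1) and these two steps, every composition factor of $M$ is singular along $D^{n-1}_{12}$. But the residue of $M$ along this wall has rank $d_{n-1}=1$, and taking residues is exact. So $M$ has only one composition factor. \qed

As a consequence, the difference equations determine the integrals, just as they do for $r=1$.

\begin{cor}
A meromorphic $R\times R$ matrix $X$ on $\cT_n$ that satisfies both systems of Proposition \ref{prop:sys} is a constant multiple of $\wK_n$.
\end{cor}
\pf The matrix $X\wK_n^{-1}$ is $p$-elliptic and defines an endomorphism of $M$. Apply Schur's lemma. \qed

\section{The Galois group}\label{s5}
We use the standard Galois theory of linear difference systems \cite{AM,HS} in its Tannakian form \cite{DM}. The Galois group $G$ of $M$ is an algebraic subgroup of $\GL(V)$, where $\dim V=R$. The tensor category generated by $M$ is equivalent to the category of representations of $G$. By Theorem \ref{thm:irr}, $V$ is irreducible, so $G$ is reductive and this category is semisimple.

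\begin{lem}\label{lem:refl}
In a suitable basis, $G$ contains the torus $\{\operatorname{diag}(x,1,\ldots,1)\mid x\in\C^*\}$.
\end{lem}
\pf Let $D=D^{n-1}_{12}$. For any $N$ in the category, filter $L^-/\pi L^-$ by the images of $L^-\cap\pi^{-j}L^+$. There is a basis $v_i$ of $L^-$ such that the $\pi^{w_i}v_i$ form a basis of $L^+$, and the $j$-th step of the filtration is spanned by the $v_i$ with $w_i\le j$. So the associated graded space is an additive tensor functor with values in graded $\C(D)$-vector spaces. It is exact by semisimplicity.

All fibre functors become isomorphic over the algebraic closure of $\C(D)$. The grading therefore gives a cocharacter of $G$ over that field, and it is conjugate to one defined over $\C$. Its weights on $V$ are the integers $w_i$ for $M$. These are $(1,0,\ldots,0)$ by Lemma \ref{lem:key} (2). \qed

\begin{lem}\label{lem:prim}
If $V=V_1\oplus\cdots\oplus V_e$ and $G$ permutes the $V_i$ transitively, then $e=1$.
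\end{lem}
\pf The projections onto the $V_i$ span a $G$-stable subalgebra of $\End V$. It corresponds to a $\Lambda$-stable commutative \'etale $\cE$-subalgebra $\mathcal A\subset\End M$ of rank $e$ with $\mathcal A^\Lambda=\C$. Let $Y$ be the normalization of $\overline{\cT_n}$ in $\mathcal A$. Its branch locus is a proper closed $\Lambda$-invariant subset, hence empty. Over the universal cover $\Lambda\otimes\C$ of $\overline{\cT_n}$, the covering $Y$ splits into $e$ sheets. The group of translations
\[
\widehat\Lambda=\Lambda\otimes\Omega,\qquad\Omega=2\pi\sqrt{-1}\,\Z\oplus\Z\log p\oplus\Z\log q,
\]
permutes these sheets. It does so transitively because $\mathcal A^\Lambda=\C$.

Let $D=D^{n-1}_{ij}$. The structure sheaf of $Y$ is equivariant and preserves any model of $M$ outside finitely many divisors. Hence the integral closure of $\cO_D$ in $\mathcal A$ preserves $L^\pm$, and it acts on the line $\Res_DM$. This gives a $\Lambda_D$-equivariant section of $Y$ over $D$. Thus $\Lambda_D\otimes\Omega$ fixes one sheet. As $\widehat\Lambda$ is abelian and transitive, it fixes all of them. The lattices $\Lambda_D$ for the pairs $(1,2)$ and $(1,3)$ generate $\Lambda$, so $e=1$. \qed

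\noindent{\bf Proof of Theorem \ref{thm:gal}.}\ Let $G_1$ be the connected normal subgroup generated by the conjugates of the torus of Lemma \ref{lem:refl}. Decompose $V=\bigoplus V_i$ into irreducible $G_1$-modules. None is trivial, since the $G_1$-invariants form a proper $G$-submodule. Each conjugate of the torus acts nontrivially on exactly one $V_i$. So the $V_i$ are pairwise nonisomorphic, and $G$ permutes them transitively. By Lemma \ref{lem:prim}, the Lie algebra $\mathfrak g$ of $G_1$ acts irreducibly.

Now $\mathfrak g$ contains a projection $v\otimes f$ of rank one. Under its adjoint action, $\mathfrak g=\mathfrak g_{-1}\oplus\mathfrak g_0\oplus\mathfrak g_1$, where $\mathfrak g_{-1}=W\otimes f$ for some $W\subset\ker f$. The submodule generated by $v$ is $\C v+W$, so $W=\ker f$. Dually, $\mathfrak g_1=v\otimes v^\perp$. These subspaces and $v\otimes f$ generate $\mathfrak{gl}(V)$. \qed

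\section{Proof of the independence theorem}\label{s6}
We return to the notation of Theorem \ref{thm:main}. From now on $\cE$ and $\Lambda$ belong to $U=(\C^*)^{m-1}$. Let $M_\nu$, of rank $R_\nu$, be the module of $\wK^{(\nu)}=\wK_{n_\nu}\circ\varphi_\nu$. Let $N_\nu$ be the module of its traceless endomorphisms.

\begin{lem}\label{lem:pull}
The Galois group of $M_\nu$ is $\GL_{R_\nu}$. The union of the singular walls of $N_\nu$ is the image of $\Sigma_\nu$ in $\overline U$.
\end{lem}
\pf A system has group $\GL_R$ exactly when the ring $\cE[X_{ij},1/\det X]$, with $\sigma_\lambda X=A_\lambda X$, has no nonzero proper stable ideal. Under $\varphi_\nu$ the field is replaced by a finite extension, and the lattice by a sublattice of finite index. A nonzero proper stable ideal of the new ring contracts to a nonzero proper ideal of the old one. The product of its finitely many translates would contradict Theorem \ref{thm:gal}.

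The lattices $L^\pm$ commute with pull-back. On $\cT_n$, they are proportional along $\{a_l\in p^\Z\}$. They are not proportional along $D^k_{ij}$, since $0<d_k<R$. This gives the second assertion. \qed

Put $J_s=\C[\epsilon_1,\ldots,\epsilon_{m-1}]/(\epsilon)^{s+1}$. The Taylor expansions $\wK^{(\nu)}(ue^\epsilon)$ are matrices over $J_s$ which contain all derivatives of order at most $s$. Together they satisfy a linear difference system over $\cE$. Let $G_s\subset\prod_\nu\GL_{R_\nu}(J_s)$ be its Galois group. The maps $G_{s+1}\to G_s$ are surjective.

\begin{lem}\label{lem:jet}
The group $G_s$ contains $S_s=\prod_\nu\SL_{R_\nu}(J_s)$.
\end{lem}
\pf It suffices to show that the image $\overline G_s$ of $G_s$ in $\prod_\nu\PGL_{R_\nu}(J_s)$ is the whole group. The derived group of $G_s$ is then $S_s$.

The group $\overline G_0$ maps onto each simple factor. If it were not the full product, the Goursat--Kolchin--Ribet lemma \cite[\S1.8]{Ka} would make two of the adjoint representations isomorphic. Then $N_\nu\simeq N_{\nu'}$, and so $\Sigma_\nu=\Sigma_{\nu'}$ by Lemma \ref{lem:pull}. This is excluded.

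The kernel of $\overline G_1\to\overline G_0$ is a $\overline G_0$-submodule of $\bigoplus_\nu\mathfrak{sl}_{R_\nu}\otimes(\epsilon)/(\epsilon)^2$. Suppose it is proper. Then its component vanishes for some $\nu$ and some direction, that is, some invariant vector field $\partial\ne0$. Let $C_\lambda$ be the matrices of $N_\nu$. The system
\[
\begin{pmatrix}C_\lambda&0\\ \partial C_\lambda&C_\lambda\end{pmatrix}
\]
then has a reductive Galois group, so this extension splits. A splitting is a connection $\nabla_\partial$ on $N_\nu$ along $\partial$ that commutes with $\Lambda$. It preserves a model outside finitely many divisors, and hence preserves $L^\pm$ at every wall.

The linear forms of the $a_ia_j$ span the dual of $\Lambda\otimes\C$. So $N_\nu$ has a singular wall at which $\partial\pi$ is a unit. Take bases $v_i$ of $L^-$ and $\pi^{w_i}v_i$ of $L^+$ there, with $w_1\ne0$. The coefficient of $v_1$ in $\nabla_\partial(\pi^{w_1}v_1)$ has valuation $w_1-1$, which contradicts $\nabla_\partial L^+\subset L^+$. Thus $\overline G_1$ is the full group.

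For general $s$, the Lie algebra of $\overline G_s$ therefore contains elements with arbitrary leading terms of degree $0$ or $1$ in $\epsilon$. Their brackets give arbitrary leading terms in every degree, because $\bigoplus_\nu\mathfrak{sl}_{R_\nu}$ is perfect. \qed

\noindent{\bf Proof of Theorem \ref{thm:main}.}\ The $\Lambda$-invariant meromorphic functions on $U$ form the field $\cE'$ of $q$-elliptic functions. Let $L\supset\cE\cE'$ be a $\Lambda$-stable field of meromorphic functions. Let $L_s$ be generated over $L$ by the entries of the $\wK^{(\nu)}$ and their derivatives of order at most $s$. Both fields have constants $\cE'$, so $L_s/L$ is a Picard--Vessiot extension. By \cite{T,AM}, it has a Galois group $G(L)$, algebraic over $\cE'$, which satisfies the Galois correspondence, and $\operatorname{tr.deg}L_s/L=\dim G(L)$.

Extension of constants preserves the Galois group up to an inner form. Hence $G(\cE\cE')$ is isomorphic to $G_s$ over the algebraic closure of $\cE'$, and contains $S_s$. Suppose that all $\sigma_\lambda y/y$, or all $\sigma_\lambda y-y$, lie in $L$. Then $L(y)/L$ is a Picard--Vessiot extension with commutative group, so $G(L(y))$ contains the derived group of $G(L)$. The group $S_s$ is perfect, and each finite subset of $\cG$ lies in a finite tower of such extensions. Therefore
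\[
\operatorname{tr.deg}\cG_s/\cG\ \ge\ \dim S_s .
\]
The factors $\Gamma(a_l)$ and their derivatives lie in $\cG$, so we may replace $\wK^{(\nu)}$ by $K^{(\nu)}$. The formulas \eqref{eq:det} and their derivatives of order at most $s$ prescribe the determinants over $J_s$. They define a smooth irreducible scheme over $\cG$, isomorphic to $S_s$. By the inequality above, the integrals and their derivatives form a generic point of it. This holds for every $s$. \qed

\begin{cor}\label{cor:1}
Under the balancing condition $a_1\cdots a_mt^{2n-2}=(pq)^r$, the integral $I_n(1;a)$ satisfies no nonzero algebraic partial differential equation over $\cG$. In particular, it is not a finite sum of products and quotients of elliptic gamma and theta functions of monomials.
\end{cor}
\pf Write $a=(q^{r-1}a'_1,p^{r-1}a'_2,a'_3,\ldots,a'_m)$, so that $a'\in\cT_n$. Then $I_n(1;a)=I_n(fg;a')$, where
\[
f=\prod_{i=1}^n\prod_{j=0}^{r-2}\theta(q^ja'_1z_i^{\pm1};p),\qquad g=\prod_{i=1}^n\prod_{j=0}^{r-2}\theta(p^ja'_2z_i^{\pm1};q).
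\]
After changes of bases with coefficients in $\cG$, this is an entry of $K_n(a')$. Since $R\ge2$, Theorem \ref{thm:main} gives the assertion. \qed

\begin{cor}\label{cor:2}
Suppose that $K^{(1)}$ and $K^{(2)}$ satisfy a relation over $\cG$ that does not follow from \eqref{eq:det} and its derivatives. Then $n_1=n_2$. Moreover, the linear parts of $\varphi_1$ and $\varphi_2$ differ by an element of $W(E_7)$ if $r=2$, and by an element of $\{\pm1\}\times\mathfrak S_m$ if $r\ge3$.
\end{cor}
\pf By Theorem \ref{thm:main}, $\Sigma_1=\Sigma_2$. Write $(a_ia_j)\circ\varphi_\nu=x^c$, where $x$ is a primitive monomial and $c>0$. Consider the values of $x$ on the hypersurfaces $x=\text{const}$ contained in $\Sigma_\nu$. In the group $\C^*/p^\Z q^\Z$, whose $c$-torsion is $(\Z/c)^3$, they form the preimage of $\{t_\nu^{-k}\}_{0\le k<n_\nu}$ under the $c$-th power map. This set has $n_\nu c^3$ elements. Its stabilizer contains the $c$-torsion, with cyclic quotient. So the set determines $c$ and $n_\nu$.

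Consequently $n_1=n_2$, and the two linear parts differ by a linear map that permutes the forms $\pm(\lambda_i+\lambda_j)$ on $\sum\lambda_l=0$. This map preserves the sum of their squares, so it is orthogonal. For $m=8$ the forms are the $56$ minuscule weights of $E_7$, whose symmetry group is $W(E_7)$. For $m\ge10$, two distinct forms $\lambda_i+\lambda_j$ have inner product $1-4/m$ or $-4/m$, according as their index pairs meet or not. These numbers have different absolute values. So the map induces an automorphism of the line graph of the complete graph on $m$ vertices, with one common sign. Such an automorphism comes from $\mathfrak S_m$. \qed

\begin{thebibliography}{99}
\bibitem{AM} K.~Amano and A.~Masuoka, Picard--Vessiot extensions of artinian simple module algebras. J. Algebra {\bf 285} (2005), 743--767.
\bibitem{AB} D.~Arinkin and A.~Borodin, Moduli spaces of d-connections and difference Painlev\'e equations. Duke Math. J. {\bf 134} (2006), 515--556.
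\bibitem{ADR} C.~E.~Arreche, T.~Dreyfus and J.~Roques, Differential transcendence criteria for second-order linear difference equations and elliptic hypergeometric functions. J. \'Ec. polytech. Math. {\bf 8} (2021), 147--168.
\bibitem{BH} F.~Beukers and G.~Heckman, Monodromy for the hypergeometric function ${}_nF_{n-1}$. Invent. Math. {\bf 95} (1989), 325--354.
\bibitem{DM} P.~Deligne and J.~S.~Milne, Tannakian categories; in {\em Hodge cycles, motives, and Shimura varieties}, pp.~101--228, Lecture Notes in Math. {\bf 900}, Springer, 1982.
\bibitem{vDS} J.~F.~van Diejen and V.~P.~Spiridonov, An elliptic Macdonald--Morris conjecture and multiple modular hypergeometric sums. Math. Res. Lett. {\bf 7} (2000), 729--746.
\bibitem{HS} C.~Hardouin and M.~F.~Singer, Differential Galois theory of linear difference equations. Math. Ann. {\bf 342} (2008), 333--377.
\bibitem{vH} M.~van Hoeij, Finite singularities and hypergeometric solutions of linear recurrence equations. J. Pure Appl. Algebra {\bf 139} (1999), 109--131.
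\bibitem{IN1} M.~Ito and M.~Noumi, Derivation of a $BC_n$ elliptic summation formula via the fundamental invariants. Constr. Approx. {\bf 45} (2017), 33--46.
\bibitem{IN2} M.~Ito and M.~Noumi, Evaluation of the $BC_n$ elliptic Selberg integral via the fundamental invariants. Proc. Amer. Math. Soc. {\bf 145} (2017), 689--703.
\bibitem{IN3} M.~Ito and M.~Noumi, A determinant formula associated with the elliptic hypergeometric integrals of type $BC_n$. J. Math. Phys. {\bf 60} (2019), 071705.
\bibitem{Ka} N.~M.~Katz, {\em Exponential sums and differential equations}. Ann. of Math. Stud. {\bf 124}, Princeton University Press, 1990.
\bibitem{R} E.~M.~Rains, Transformations of elliptic hypergeometric integrals. Ann. of Math. {\bf 171} (2010), 169--243.
\bibitem{Rq} J.~Roques, Generalized basic hypergeometric equations. Invent. Math. {\bf 184} (2011), 499--528.
\bibitem{Ro} H.~Rosengren, A proof of a multivariable elliptic summation formula conjectured by Warnaar. Contemp. Math. {\bf 291} (2001), 193--202.
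\bibitem{S} V.~P.~Spiridonov, On the elliptic beta function. Russian Math. Surveys {\bf 56} (2001), 185--186.
\bibitem{T} M.~Takeuchi, A Hopf algebraic approach to the Picard--Vessiot theory. J. Algebra {\bf 122} (1989), 481--509.
\bibitem{W} S.~O.~Warnaar, Summation and transformation formulas for elliptic hypergeometric series. Constr. Approx. {\bf 18} (2002), 479--502.
\end{thebibliography}
\end{document}
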